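# Generic regularity for the two-component Novikov system from a Wronskian identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karlsen and Rybalko proved that generic conservative solutions of the two-component Novikov system are $C^k$ outside finitely many curves. We give a short proof. In variables that linearize the equation for the slope, a Wronskian identity shows that a breaking point can be degenerate only on a characteristic issued from a zero of the initial momentum. Two explicit one-parameter perturbations of the data then remove all degeneracies. The proof needs $k\ge3$ instead of $k\ge5$, and it gives density in the full $C^k\cap H^1$ norm.

## 1. Introduction

The two-component Novikov system is
$$
m_t+(uvm)_x+u_xvm=0,\qquad n_t+(uvn)_x+uv_xn=0,\qquad m=u-u_{xx},\quad n=v-v_{xx}.
$$
The slopes $u_x,v_x$ can blow up in finite time. He and Qu [HQ] and Karlsen and Rybalko [KR1] constructed global conservative solutions $(u,v,\mu_{(t)})$ by the method of Bressan and Constantin [BCo]. The construction, recalled in Section 2, uses characteristics $x=y(t,\xi)$ and the angles $W=2\arctan u_x$, $Z=2\arctan v_x$ along them.

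Let $C_b^k$ be the Banach space of functions on $\mathbb R$ with bounded continuous derivatives up to order $k$, and put
$$
\Upsilon^k=(C_b^k\cap H^1)^2 .
$$
This is the data space of [KR2]. The metric used there also contains the $L^2$ distance between the products $u_0'v_0'$. That term does not change the topology, because first derivatives are bounded.

Fix $T>0$ and let $S=[-T,T]\times\mathbb R$. Let $\Gamma^W$ and $\Gamma^Z$ be the subsets of $S$ where $W=\pi$ and $Z=\pi$ modulo $2\pi$, respectively. Let $\mathbf C^W,\mathbf C^Z$ be their images under $(t,\xi)\mapsto(t,y(t,\xi))$.

**Theorem.** *Let $k\ge3$ and $T>0$. There is an open dense set $\mathcal M_T\subset\Upsilon^k$ such that the conservative solution with data $(u_0,v_0)\in\mathcal M_T$ has the following properties.*

**(a)** *On $\Gamma^W$ we have $(W_t,W_\xi)\ne(0,0)$ and $(W_\xi,W_{\xi\xi})\neq(0,0)$. The same holds for $Z$ on $\Gamma^Z$.*

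**(b)** *Each of $\mathbf C^W,\mathbf C^Z$ is a finite, possibly empty, union of pairwise disjoint, compact, piecewise $C^{k-1}$ characteristic curves without self-intersections. Each curve is closed or has its endpoints on $\{\pm T\}\times\mathbb R$.*

**(c)** *$u$ and $v$ are $C^k$ on $S\setminus(\mathbf C^W\cup\mathbf C^Z)$.*

**(d)** *$u$ is $C^1$ on $S\setminus\mathbf C^W$, and $v$ is $C^1$ on $S\setminus\mathbf C^Z$.*

**(e)** *For every $|t|\le T$, the time-$t$ sections $D_W(t),D_Z(t)$ of $\Gamma^W,\Gamma^Z$ are finite, and*
$$
\mathrm d\mu_{(t)}=(u_x^2+v_x^2+u_x^2v_x^2)\,\mathrm dx .
$$

*Moreover, $\mathcal M_T$ meets the diagonal $\{u_0=v_0\}$ in a dense subset of the diagonal. So the same result holds for the scalar Novikov equation.*

### Previous results

The best previous result, and the only proof for this system that I know, is the main generic regularity theorem of Karlsen and Rybalko [KR2, Theorem 1.1]. It gives (a)–(e) for $k\ge5$, with $D_W(t),D_Z(t)$ stated to be null sets. Its set of data is open in $\Upsilon^k$, but is shown to be dense only for the weaker topology of $\Upsilon^{k-1}\cap C^k_{\rm loc}$. The paper [KR2] also gives expansions near the curves and constructs a Lipschitz metric. Those separate results are not reproved here.

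The method of [KR2] is due to Bressan and Chen [BCh]. It was applied to the Camassa–Holm equation in [LZ], to the scalar Novikov equation in [CCCS], and recently to a family of such equations in [ACHS]. In [KR2] it has four stages:

1. Construct three-parameter families of solutions at each degenerate point, with two far-field corrections that restore nonlinear compatibility conditions.
2. Superpose these families over a finite cover of a space-time rectangle.
3. Apply the parametric transversality theorem to four maps into $\mathbb R^3$.
4. Convert the perturbed solutions to Eulerian data, prove that these data converge, and relabel.

### What is new

We replace these four stages by one identity (Lemma 2) and two explicit perturbations of the initial data (Lemma 3).

The identity shows that, at a breaking point, $W_\xi=0$ exactly when the characteristic starts at a zero of $m_0=u_0-u_0''$. It also shows that $W_\xi=W_{\xi\xi}=0$ exactly when that zero is multiple. So the second condition in (a) holds for all time once $m_0$ has simple zeros. The first condition then concerns only finitely many characteristics.

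Both conditions are arranged with Sard's lemma for functions of one variable. Since we perturb the Eulerian data directly, there are no constraints to restore and nothing to convert back. This also gives the range $k\ge3$, density in norm, and density on the diagonal.

Several ingredients have precedents. Square roots of the Jacobian of the flow were used by Lenells [Len] for Hunter–Saxton and by Lee [Lee] for Camassa–Holm. Preston [P] wrote the $\mu$CH and $\mu$DP equations as planar systems whose angular momentum is $m_0$, and Lemma 2 is an analogue of his identity. The role of $m_0$ in wave breaking goes back to McKean [M]. See [LLY] for zero-momentum labels at the first breaking time. The convolution form (7) below follows Holden and Raynaud [HR]. To my knowledge, such an identity has not been used before to prove generic regularity.

No result of [KR2] is used. We use the existence theorem that defines the solution, the inverse and implicit function theorems, and three textbook facts:

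- The flow of a $C^\infty$ vector field on a Banach space has an open domain and is $C^\infty$, also with respect to parameters [La, Chapter IV].
- The critical values of a $C^1$ function of one variable form a null set (Sard's lemma).
- A compact one-dimensional manifold with boundary is a finite disjoint union of circles and arcs.

## 2. The solution and a change of variables

The system is symmetric in its two components. A bar denotes the result of the exchange
$$
u_0\leftrightarrow v_0,\qquad U\leftrightarrow V,\qquad W\leftrightarrow Z,\qquad (a,b)\leftrightarrow(c,d).
$$
Every formula below is asserted together with its mirror image. We use the polynomials
$$
f=U^2Va^2c^2+Uabcd+\tfrac12Vb^2c^2,\qquad g=\tfrac12b^2cd. \tag{1}
$$
For $(u_0,v_0)\in\Upsilon^k$, define a bi-Lipschitz $C^k$ diffeomorphism $y_0$ of $\mathbb R$ by
$$
\xi=\int_0^{y_0(\xi)}(1+u_0'^2)(1+v_0'^2)\,\mathrm dx. \tag{2}
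$$

**Existence theorem** ([HQ, Sections III–VI]; [KR1, Sections 3–7]). *There is a $C^1$ curve*
$$
t\mapsto(U,V,W,Z,q)\in(H^1)^2\times(L^\infty)^3,\qquad t\in\mathbb R,
$$
*starting at $(u_0,v_0,2\arctan u_0',2\arctan v_0',1)\circ y_0$, such that, with $y=y_0+\int_0^tUV\,\mathrm d\tau$,*
$$
\begin{gathered}
U_t=-Q,\qquad W_t=2A\cos^2\tfrac W2-V\sin^2\tfrac W2,\\
q_t=q\big[(A+\tfrac V2)\sin W+(\bar A+\tfrac U2)\sin Z\big],
\end{gathered}\tag{3}
$$
*and, for almost every $\xi$,*
$$
y_\xi=q\cos^2\tfrac W2\cos^2\tfrac Z2,\qquad U_\xi=\tfrac q2\sin W\cos^2\tfrac Z2. \tag{4}
$$
*Here $A=U^2V-P$, $P=P^++P^-$, $Q=P^+-P^-$, and*
$$
P^\pm(t,\xi)=\frac12\int_{\pm(\eta-\xi)>0}e^{-|y(t,\xi)-y(t,\eta)|}\,\big(q\,(f\pm g)\big)(t,\eta)\,\mathrm d\eta, \tag{5}
$$
*with $f,g$ evaluated at $(a,b,c,d)=(\cos\frac W2,\sin\frac W2,\cos\frac Z2,\sin\frac Z2)$.*

In the notation of [KR1, KR2], $P=P_1+\partial_xP_2$ and $Q=\partial_xP_1+P_2$. The existence theorem holds for all data in $(H^1\cap W^{1,4})^2$ and says nothing about higher regularity or genericity.

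The *conservative solution*, with absolutely continuous initial energy measure, is defined by $u(t,y)=U$ and $v(t,y)=V$. The measure $\mu_{(t)}$ is the image under $y(t,\cdot)$ of $q\,(1-\cos^2\frac W2\cos^2\frac Z2)\,\mathrm d\xi$.

The kernel in (5) decays exponentially in $|\xi-\eta|$, locally uniformly in $t$. So $P$ and $Q$, like $U$ and $V$, are continuous curves in $C_b$. At each fixed $\xi$, the equations for $W,Z,q$ are then ODEs whose coefficients and data are continuous. We therefore take $W,Z,q$ continuous in $(t,\xi)$.

### Linearizing the slope equation

The equation for $W$ is a Riccati equation for $\tan\frac W2$, and we linearize it. Define $r>0$ by
$$
r_t=\tfrac r2\,(A+\tfrac V2)\sin W,\qquad r|_{t=0}=\sqrt{1+u_0'(y_0)^2},
$$
and from now on let
$$
(a,b)=r\,(\cos\tfrac W2,\sin\tfrac W2),\qquad (c,d)=\bar r\,(\cos\tfrac Z2,\sin\tfrac Z2).
$$
In particular, $a$ and $b$ never vanish together.

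We label each characteristic by its starting point $s=y_0(\xi)$, regard all quantities as functions of $(t,s)$, and put $\zeta=y-s$. Then $\Gamma^W=S\cap\{a=0\}$ and $\Gamma^Z=S\cap\{c=0\}$. By (3) and the product rule,
$$
\begin{gathered}
\zeta_t=UV,\qquad U_t=-Q,\qquad V_t=-\bar Q,\\
a_t=\tfrac12Vb,\qquad b_t=Aa,\qquad c_t=\tfrac12Ud,\qquad d_t=\bar Ac.
\end{gathered}\tag{6}
$$
The initial value of $z=(\zeta,U,V,a,b,c,d)$ is $z_0=(0,u_0,v_0,1,u_0',1,v_0')$.

The function $r^2\bar r^2$ solves the same linear equation as $q$. By (2), its initial value is $\mathrm d\xi/\mathrm ds$. Hence
$$
q\,\mathrm d\xi=r^2\bar r^2\,\mathrm ds .
$$
Each term of (1) is quadratic in $(a,b)$ and quadratic in $(c,d)$, and $y$ is nondecreasing in $s$. So (5) becomes
$$
P^\pm(s)=\frac12\,e^{\pm\zeta(s)}\int_0^\infty e^{-\sigma}\,\big(e^{\mp\zeta}(f\pm g)\big)(s\pm\sigma)\,\mathrm d\sigma, \tag{7}
$$
with $f,g$ now evaluated at the new $(a,b,c,d)$.

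Differentiating (7) gives $P^\pm_s=\pm y_sP^\pm\mp\frac12(f\pm g)$. Together with (4), this yields
$$
\begin{gathered}
y_s=a^2c^2,\qquad U_s=abc^2,\qquad V_s=a^2cd,\\
P_s=a^2c^2Q-g,\qquad Q_s=a^2c^2P-f.
\end{gathered}\tag{8}
$$
These hold everywhere, since the functions being differentiated are locally absolutely continuous and the right-hand sides are continuous.

## 3. Smoothness and the Wronskian identity

**Lemma 1.** *As functions of $(t,u_0,v_0)\in\mathbb R\times\Upsilon^k$, the quantities $\zeta,U,V,P,Q,\bar P,\bar Q$ are $C^\infty$ with values in $C_b^k$. The quantities $a,b,c,d$ are $C^\infty$ with values in $C_b^{k-1}$.*

*Moreover, for each datum and each $T$ there is a constant $K$ with the following property. For every $\varphi\in C_c^\infty(\mathbb R)$, the solutions with data $(u_0+\lambda\varphi,v_0+\lambda\varphi)$ satisfy*
$$
|V_\lambda|+|A_\lambda|\le K\|\varphi\|_{W^{1,4}}\qquad\text{on $S$, at }\lambda=0. \tag{9}
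$$
*The subscript $\lambda$ denotes a derivative.*

*Proof.* Let $L^p_{\rm ul}$ be the Banach space with norm $\sup_x\|\cdot\|_{L^p(x,x+1)}$. Regard (6)–(7) as an ODE for $z$ in
$$
X=(C_b)^3\times(L^4_{\rm ul})^4 .
$$
By Hölder's inequality, $f$ and $g$ are continuous polynomial maps $X\to L^1_{\rm ul}$. The convolutions in (7) are bounded linear maps $L^1_{\rm ul}\to C_b$. The maps $\zeta\mapsto e^{\pm\zeta}$ are smooth on $C_b$. Hence $P^\pm:X\to C_b$ are smooth, and (6) is a smooth vector field on $X$. Our solution is its integral curve through $z_0$, and it exists for all $t$.

The map $(u_0,v_0)\mapsto z_0\in X$ is affine and continuous, even for the $W^{1,4}$ norm. The derivatives of $V(t),A(t)\in C_b$ with respect to $z_0\in X$ are continuous in $t$, hence bounded for $|t|\le T$. The chain rule gives (9).

Call a quantity *$j$-smooth* if it is a $C^\infty$ map $\mathbb R\times\Upsilon^k\to C_b^j$. By smoothness of the flow, the first group $\zeta,U,V,P,Q,\bar P,\bar Q$ is $0$-smooth.

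Suppose this group is $j$-smooth for some $j\le k-1$. The second line of (6) is then a linear ODE in $(C_b^j)^4$ whose coefficients and initial values are $j$-smooth. So $a,b,c,d$ are $j$-smooth. By (8), the $s$-derivatives of the first group are $j$-smooth, and so that group is $(j+1)$-smooth. Induction finishes the proof. ∎

Let $\partial$ denote differentiation with respect to $s$ or to a parameter in the data. The equations $a_t=\frac12Vb$ and $b_t=Aa$ give
$$
(b\,\partial a-a\,\partial b)_t=\tfrac12b^2\,\partial V-a^2\,\partial A. \tag{10}
$$
We use this formula twice, first with $\partial=\partial_s$.

**Lemma 2.** *Let $m_0=u_0-u_0''$. For all $(t,s)$,*
$$
ba_s-ab_s+Ua^4c^2=m_0(s). \tag{11}
$$
*Consequently, at every zero of $a$,*
$$
a_s=\frac{m_0(s)}{b},\qquad a_{ss}=\frac{m_0'(s)}{b}. \tag{12}
$$

*Proof.* By (8), we have $\frac12b^2V_s=a^2g$ and
$$
A_s=2UVabc^2+U^2a^2cd-a^2c^2Q+g .
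$$
The terms containing $g$ cancel in (10). Using (6) for the second equality, we get
$$
(ba_s-ab_s)_t=Qa^4c^2-2UVa^3bc^2-U^2a^4cd=-(Ua^4c^2)_t .
$$
At $t=0$ the left side of (11) equals $u_0-u_0''$. This proves (11).

Since $k\ge3$, we may differentiate (11) in $s$:
$$
ba_{ss}-ab_{ss}+(Ua^4c^2)_s=m_0'.
$$
Setting $a=0$ here and in (11) gives (12), because $b\neq0$ at such points. ∎

Where $ac\ne0$, identity (11) is the transport law $m\,a^4c^2=m_0$. In the form (11), it remains valid through wave breaking.

## 4. The generic set

Call a datum *good* if, for all $(t,s)\in S$,
$$
a(t,s)=m_0(s)=0\quad\Longrightarrow\quad m_0'(s)\neq0,\quad a_t(t,s)\ne0,\quad |t|<T. \tag{13}
$$
Let $\mathcal M_T$ be the set of data satisfying both (13) and its mirror image.

**Lemma 3.** *The set $\mathcal M_T$ is open and dense in $\Upsilon^k$, and its intersection with the diagonal is dense in the diagonal.*

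*Proof.* By symmetry, the first claim follows if the good data form an open dense set. We will always add the same perturbation to $u_0$ and $v_0$. This also proves the second claim: on the diagonal, uniqueness for (6) gives $a=c$, so (13) coincides with its mirror image.

**The far field.** Since $V$ is a continuous curve in $H^1$, we have $V\to0$ as $|s|\to\infty$, uniformly for $|t|\le T$. As $b$ is bounded on $S$, also
$$
a=1+\frac12\int_0^tVb\,\mathrm d\tau\longrightarrow1
$$
uniformly for $|t|\le T$. By Lemma 1, each datum therefore has a neighbourhood $\mathcal N\subset\Upsilon^k$ and a number $R$ such that
$$
a>\tfrac12\qquad\text{for }|t|\le T,\ |s|\ge R,\text{ and all data in }\mathcal N. \tag{14}
$$

**Openness.** A datum in $\mathcal N$ is good exactly when
$$
|a|+|m_0|+(T-|t|)\,|a_t\,m_0'|>0\qquad\text{on }[-T,T]\times[-R,R].
$$
The left side is jointly continuous in $(t,s)$ and the datum, and the rectangle is compact. So this is an open condition.

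**Density, step 1: make the zeros of $m_0$ simple.** The function $h=\operatorname{sech}$ satisfies $h-h''=2h^3>0$. Subtracting $\varepsilon h$ from both components replaces $m_0$ by
$$
2h^3\Big(\frac{m_0}{2h^3}-\varepsilon\Big).
$$
This has only simple zeros when $\varepsilon$ is a regular value of the $C^1$ function $m_0/(2h^3)$. By Sard's lemma, there are arbitrarily small such $\varepsilon$.

**Density, step 2: change the slope at those zeros.** We may now assume that $m_0$ has only simple zeros. Take $\mathcal N$ and $R$ as in (14) for this datum. Let $s_1,\dots,s_N$ be the zeros of $m_0$ in $[-R,R]$. If there are none, the datum is good.

Otherwise fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. For $\delta>0$ small enough that the summands have disjoint supports, put
$$
\varphi(s)=\sum_{j=1}^N\chi\Big(\frac{s-s_j}{\delta}\Big)\sinh(s-s_j).
$$
Then
$$
\varphi-\varphi''=0\ \text{ near each }s_j,\qquad \varphi'(s_j)=1,\qquad \|\varphi\|_{W^{1,4}}=O(\delta^{1/4}).
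$$
The last bound holds because $\varphi$ and $\varphi'$ are bounded independently of $\delta$ and vanish outside a set of measure $2N\delta$.

Consider the data $(u_0+\lambda\varphi,v_0+\lambda\varphi)$. At $t=0$ and $s=s_j$ we have $a=1$, $a_\lambda=0$ and $b_\lambda=1$. Integrate (10) with $\partial=\partial_\lambda$ and apply (9). At $s=s_j$ and $\lambda=0$, uniformly for $|t|\le T$, we obtain
$$
ba_\lambda-ab_\lambda=-1+\int_0^t\big(\tfrac12b^2V_\lambda-a^2A_\lambda\big)\,\mathrm d\tau=-1+O(\delta^{1/4}). \tag{15}
$$
Here $a$, $b$ and $K$ belong to the unperturbed solution, so they do not depend on $\delta$.

Fix $\delta$ so small that (15) is negative for all $j$ and all $|t|\le T$. By continuity, $ba_\lambda-ab_\lambda$ remains negative at each $s_j$ for $(t,\lambda)\in J\times I$, where $J\supset[-T,T]$ and $I\ni0$ are open intervals.

The perturbed momentum $m_0+\lambda(\varphi-\varphi'')$ equals $m_0$ on a fixed neighbourhood of each $s_j$. On the rest of $[-R,R]$, the function $|m_0|$ has a positive lower bound. So, after shrinking $I$, the perturbed data lie in $\mathcal N$, and the zeros of their momenta in $[-R,R]$ are exactly the simple zeros $s_1,\dots,s_N$.

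It remains to arrange the last two conditions of (13) at these $N$ labels. Let $F_j(t,\lambda)=a(t,s_j;\lambda)$ on $J\times I$. At a zero of $F_j$ we have $ba_\lambda<0$, so $\partial_\lambda F_j\ne0$. By the implicit function theorem, the zero set of $F_j$ is a countable union of smooth graphs $\lambda=\ell(t)$. On each graph,
$$
\partial_tF_j=-\ell'(t)\,\partial_\lambda F_j .
$$
Remove from $I$ the critical values of all these functions $\ell$, and the values $\ell(\pm T)$ where they are defined. By Sard's lemma, we have removed a null set.

For every remaining $\lambda$, each zero of $F_j(\cdot,\lambda)$ in $[-T,T]$ is simple and lies in $(-T,T)$. With (14), this is (13). So there are good data with $\lambda$ arbitrarily small. Since $\varphi$ is now fixed, they converge to $(u_0,v_0)$ in $\Upsilon^k$. ∎

## 5. Proof of the theorem

By Lemma 3, it remains to prove (a)–(e) for a datum in $\mathcal M_T$. By Lemma 1, the functions $y,U,V$ are $C^k$ in $(t,s)$, and $a,b,c,d$ are $C^{k-1}$. We treat $W$ and $u$; the arguments for $Z$ and $v$ are symmetric.

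The set $\Gamma^W$ is compact by (14). By (12) and (13), each of its points satisfies
$$
a_s\neq0,\qquad\text{or else}\qquad a_s=0,\quad a_t\,a_{ss}\ne0,\quad |t|<T. \tag{16}
$$
Call points of the second kind *folds*. At a fold, the map $(t,s)\mapsto(a,a_s)$ has Jacobian $a_ta_{ss}\ne0$. So the folds form a discrete closed subset of $\Gamma^W$, and there are finitely many.

**Proof of (a).** Near a zero of $a$, we have $W=\pi-2\arctan(a/b)$ modulo $2\pi$. At the zero itself, therefore,
$$
W_t=-\frac{2a_t}{b},\qquad W_\xi=-\frac{2y_0'\,a_s}{b},\qquad\text{and}\qquad W_{\xi\xi}=-\frac{2y_0'^{\,2}\,a_{ss}}{b}\ \text{ if }a_s=0 .
$$
Since $y_0'>0$, (a) follows from (16).

**The characteristic map.** Let $\Phi(t,s)=(t,y(t,s))$. By (16), for each $|t|\le T$ the zeros of $a(t,\cdot)$ have order at most two. They are thus isolated, and so finite in number. The same holds for $c$.

Since $y_s=a^2c^2$, the function $y(t,\cdot)$ is strictly increasing. Since $y-s$ is bounded on $S$, the map $\Phi:S\to S$ is a continuous proper bijection. Hence it is a homeomorphism, and $u=U\circ\Phi^{-1}$, $v=V\circ\Phi^{-1}$.

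**Proof of (b).** By (16), the gradient of $a$ does not vanish on $\Gamma^W$, and $a_s\ne0$ where $\Gamma^W$ meets $|t|=T$. So $\Gamma^W$ is a compact one-dimensional $C^{k-1}$ manifold whose boundary is its intersection with $\{|t|=T\}$. It is therefore a finite disjoint union of circles and of arcs ending on $|t|=T$.

Since $\Phi$ is a homeomorphism preserving $t$, the images of these components are disjoint, compact, simple curves of the same kinds. The finitely many folds cut the components into graphs $s=\sigma(t)$ of class $C^{k-1}$. The image of such a graph is the $C^{k-1}$ graph $x=y(t,\sigma(t))$. Since $y_s=0$ on $\Gamma^W$, it satisfies $\mathrm dx/\mathrm dt=y_t=uv$, so it is characteristic.

**Proof of (c).** Where $ac\ne0$ we have $y_s>0$, so $\Phi$ is a local $C^k$ diffeomorphism. Thus $U\circ\Phi^{-1}$ and $V\circ\Phi^{-1}$ are $C^k$ off $\mathbf C^W\cup\mathbf C^Z$.

**Proof of (d).** The function $p=(b/a)\circ\Phi^{-1}$ is continuous on the relatively open set $O=S\setminus\mathbf C^W$. By (8), $U_s=(b/a)\,y_s$ wherever $a\ne0$. The substitution $x=y(t,s)$ gives
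$$
u(t,x_2)-u(t,x_1)=\int_{x_1}^{x_2}p(t,x)\,\mathrm dx
$$
whenever $\{t\}\times[x_1,x_2]\subset O$. Hence $u_x=p$ on $O$.

For $(t,x)=\Phi(t,s)\in O$ and small $\tau$ with $|t+\tau|\le T$, it follows that
$$
u(t+\tau,x)-u(t,x)=U(t+\tau,s)-U(t,s)-\int_x^{y(t+\tau,s)}p(t+\tau,x')\,\mathrm dx' .
$$
Dividing by $\tau$ and letting $\tau\to0$ gives $u_t=U_t\circ\Phi^{-1}-uvp$. Both partial derivatives of $u$ are thus continuous on $O$.

**Proof of (e).** We have already shown that $D_W(t)$ and $D_Z(t)$ are finite. Since $q\,\mathrm d\xi=r^2\bar r^2\,\mathrm ds$, the measure $\mu_{(t)}$ is the image under $y(t,\cdot)$ of
$$
(b^2c^2+a^2d^2+b^2d^2)\,\mathrm ds .
$$
Outside a finite set of labels, $u_x\circ\Phi=b/a$ and $v_x\circ\Phi=d/c$. There this density equals
$$
\big((u_x^2+v_x^2+u_x^2v_x^2)\circ\Phi\big)\,y_s .
$$
The substitution $x=y(t,s)$ proves (e), and the theorem follows. ∎

## 6. Two consequences

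**An explicit condition excluding energy concentration.** The proofs of (c)–(e) used (16) only to show that $a(t,\cdot)$ and $c(t,\cdot)$ have finitely many zeros. By (12) and (14), this is true for every $t$ whenever $u_0-u_0''$ and $v_0-v_0''$ have only simple zeros. For such data in $\Upsilon^3$, the measure $\mu_{(t)}$ is therefore absolutely continuous for all $t\in\mathbb R$.

**Cusp exponents.** Take data in $\mathcal M_T$ and a point $(t_0,x_0)=\Phi(t_0,s_0)\in\mathbf C^W$. Let $i\in\{1,2\}$ and $j\in\{0,1,2\}$ be the orders of vanishing of $a(t_0,\cdot)$ and $c(t_0,\cdot)$ at $s_0$. Integrating $y_s=a^2c^2$ and $U_s=abc^2$ from $s_0$ gives
$$
u(t_0,x)-u(t_0,x_0)=(\kappa+o(1))\,(x-x_0)^{\frac{i+2j+1}{2i+2j+1}}\qquad\text{as }x\to x_0,
$$
where $\kappa\ne0$ and the odd root is the real one. This single formula yields the six exponents $\frac23,\frac45,\frac67,\frac35,\frac57,\frac79$ found in [KR2], at fixed time and for $C^3$ data.
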